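# A short proof of Dessai's vanishing theorem for the elliptic genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dessai proved that the weights of a circle action on a spin manifold force the first coefficients of the elliptic genus in the $\hat A$-cusp to vanish. His proof rests on the Witten rigidity theorem. We derive the full result directly from the classical fixed point formula for the Dirac operator, using Fourier series, Liouville's theorem and one elementary inequality. The rigidity theorem is not assumed, and no modular transformation law is used.

## 1. The theorem

Let $M$ be a closed connected spin manifold with a smooth $S^1$-action. We take $\dim M=2n$, since the elliptic genus vanishes in odd dimensions. Put $T=TM\otimes\mathbb C$ and

$$
A(q)=\sum_{l\ge0}a_lq^l=\hat A\Big(M,\ \bigotimes_{l\ge1}\Lambda_{-q^{2l-1}}T\otimes\bigotimes_{l\ge1}S_{q^{2l}}T\Big)=\hat A(M)-\hat A(M,T)\,q+\cdots .
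$$

The expansion of the elliptic genus in the $\hat A$-cusp is $\Phi_0(M)=q^{-\dim M/8}A(q)$.

Let $Y$ be a component of the fixed point set, of codimension $2d$. Give its normal bundle the complex structure for which the weights $k_1,\dots,k_d$ of the action are positive. Write $\|x\|$ for the distance from $x\in\mathbb R$ to $\mathbb Z$, and set

$$
m(t)=\min_Y\ \sum_{j=1}^d\|k_jt\|\qquad(t\in\mathbb R),
$$

with $m(t)=\infty$ if there are no fixed points.

Let $o\ge2$ be an integer. If $\pm k\equiv\tilde k \pmod o$ with $0\le\tilde k\le o/2$, then $\|k/o\|=\tilde k/o$. So $m(1/o)$ is the number $m_o$ of [D1, §2].

**Theorem** (Dessai [D1, Theorem 2.1]). *If $m_o>r$, then $\Phi_0(M)$ has a pole of order less than $\frac{\dim M}{8}-r$. That is, $a_l=0$ for all $l\le r$.*

We shall show that $A(q)=O(q^{m(t)})$ as $q\to0^+$, for every real $t$. The theorem is the case $t=1/o$.

### Previous proofs

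Atiyah and Hirzebruch [AH] proved that $a_0=0$ for every non-trivial action. Hirzebruch and Slodowy [HS] obtained higher vanishing from the involution in $S^1$, by a method special to order two. For general $o$, the only proof I know is Dessai's; see also his survey [D2]. It has two layers.

The first layer is the rigidity theorem, conjectured by Witten [Wit] and proved by Taubes [T] and Bott–Taubes [BT]. Later proofs include [L], [R] and [Wie]. The simplest is Liu's [L]; see [Wa] for this assessment and [DJ] for a detailed treatment of the analysis. Liu writes the fixed point sums in terms of theta functions, computes their transformation under $SL_2(\mathbb Z)$, and recognizes the transformed sums as the index series of other Witten operators.

The second layer is [D1, §3]. After setting aside actions that do not lift to the spin structure, it continues the local terms to meromorphic functions of $(\tau,z)$. It restricts them to a line in $(\tau,z)$-space whose slope is perturbed to avoid the poles. It then expands in fractional powers of $q$ and tracks the errors that the perturbation causes in the exponents.

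### What is new

The contribution is the proof, which simplifies both layers.

1. **Rigidity is proved on one fixed lattice** (Proposition 2). Along any primitive period, every partial Fourier sum of the relevant function gives a linear combination of characters of $\mathrm{Spin}(2n)$. The Fourier coefficients never have to be known. This removes the theta transformation laws, the other Witten operators and the variable $\tau$.
2. **Vanishing follows from a single inequality**, (7) below, for real $q$. We avoid the poles by a constant imaginary shift, which does not change any exponent. This removes the perturbed slope, its error terms and the fractional power series. Actions that do not lift need no separate treatment.

Several ideas are borrowed. That poles cancel because an index is a character is from [AH]. The use of Liouville's theorem is from Ochanine [O] and [BT]. Treating each possible pole by means of the primitive period in its direction is Liu's idea, which he implements with $SL_2(\mathbb Z)$. Evaluating the fixed point sum near a fraction of a period is Dessai's idea.

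## 2. Fixed point sums

Let $\pm w_1,\dots,\pm w_n$ be the formal roots of $TM$. At a fixed component $Y$, let $\pm x_1,\dots,\pm x_{n-d}$ be the formal roots of $TY$. Let $y_1,\dots,y_d$ be the Chern roots of the normal bundle, with $y_j$ belonging to the weight $k_j$. Orient $Y$ compatibly with $M$ and the complex normal bundle. For an isolated point this orientation is a sign.

Let $g$ be an odd meromorphic function on $\mathbb C$ with at most a simple pole at $0$, and put $Q(x)=xg(x)$. Define

$$
\varphi(g)=\int_M\prod_{j=1}^nQ(w_j),\qquad
F_g(z)=\sum_Y\int_Y\ \prod_{j=1}^{n-d}Q(x_j)\prod_{j=1}^{d}g(k_jz+y_j),
$$

where the integrands are expanded as Taylor series in the roots.

Thus $\varphi(g)$ is a fixed polynomial in finitely many derivatives of $Q$ at $0$. Likewise $F_g(z)$ is a finite linear combination, with coefficients independent of $g$ and $z$, of products

$$
\prod_{j=1}^{n-d}Q^{(\alpha_j)}(0)\ \prod_{j=1}^{d}g^{(\beta_j)}(k_jz),\tag{1}
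$$

each attached to some $Y$. In particular $F_g$ is meromorphic on $\mathbb C$.

Multiplying all roots by $c\neq0$ multiplies $\int_M$ by $c^n$ and $\int_Y$ by $c^{n-d}$. So for $\tilde g(x)=c\,g(cx)$ we have

$$
\varphi(\tilde g)=c^n\varphi(g),\qquad F_{\tilde g}(z)=c^nF_g(cz).\tag{2}
$$

**The index theorem.** Apart from basic complex analysis, the only result we quote is the index theorem with its fixed point formula ([ASe], [ASi]; for the spin case see [AH] and [LM, Ch. III, §§13–14]). Put $s(x)=e^{x/2}-e^{-x/2}$.

Let $V$ be a tensor product of copies of the bundles $\Lambda^jT$ and the full spinor bundle $\Delta$. Let $\chi$ be the character of the corresponding representation of $\mathrm{Spin}(2n)$, written so that $\operatorname{ch}V=\chi(w_1,\dots,w_n)$. Choose an invariant metric. The action of the double cover of $S^1$ always lifts to the spin structure. Hence the equivariant index of the Dirac operator twisted by $V$, at $e^z\in S^1$, is a Laurent polynomial $I_V(z)$ in $e^{z/2}$. The index theorem states that

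$$
I_V(0)=\int_M\chi(w_1,\dots,w_n)\prod_{j}\frac{w_j}{s(w_j)},\tag{3}
$$

and that, for $z\in i\mathbb R\setminus2\pi i\mathbb Q$,

$$
I_V(z)=\sum_Y\int_Y\chi(x_1,\dots,x_{n-d},\,k_1z+y_1,\dots,k_dz+y_d)\prod_j\frac{x_j}{s(x_j)}\prod_j\frac1{s(k_jz+y_j)}.\tag{4}
$$

**Lemma 1.** *Let $p(x)$ be a Laurent polynomial in $e^{x/2}$ with $p(-x)=p(x)$ and $p(x+2\pi i)=\pm p(x)$. Put $g=p/s$. Then $F_g$ is entire and $F_g(0)=\varphi(g)$.*

*Proof.* The first condition makes $p$ a polynomial in $e^{x/2}+e^{-x/2}$, and the second makes this polynomial even or odd. So

$$
p(x)=(e^{x/2}+e^{-x/2})^\varepsilon\,R(e^x+e^{-x})
$$

with $\varepsilon\in\{0,1\}$ and $R$ a polynomial.

The character of $\Delta$ is $\prod_j(e^{w_j/2}+e^{-w_j/2})$. For $l\le n$, the character of $\Lambda^lT$ is the $l$-th elementary symmetric function of the quantities $e^{w_j}+e^{-w_j}$, plus a linear combination of lower ones. These characters therefore generate all symmetric polynomials in those quantities.

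Hence $\prod_jp(w_j)$ is a complex linear combination of characters $\chi$ as above. The same combination of the $I_V$ is an entire function. It equals $F_g$ by (4) and the identity theorem, and its value at $0$ is $\varphi(g)$ by (3). ∎

## 3. The fixed point sum of an elliptic function is constant

**Proposition 2.** *Let $\Omega\subset\mathbb C$ be a lattice. Let $g$ be an odd meromorphic function whose poles are simple and lie in $\Omega$, and suppose that $g(x+\omega)=\pm g(x)$ for each $\omega\in\Omega$. Then $F_g(z)=\varphi(g)$ for all $z$.*

*Proof.* By (1), $F_g$ is $2\Omega$-periodic and its poles lie in $\mathbb Q\Omega$. By Liouville's theorem it suffices to show that $F_g$ is regular at each $z_0\in\mathbb Q\Omega$, and that $F_g(0)=\varphi(g)$.

The point $z_0$ lies on the line $\mathbb R\omega$ for some primitive vector $\omega\in\Omega$. Applying (2) with $c=\omega/2\pi i$, we may assume that $\omega=2\pi i$. Then $z_0\in i\mathbb R$, and some strip $U=\{|\operatorname{Re}x|<\delta\}$ meets $\Omega$ only in $2\pi i\mathbb Z$.

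Since $s$ vanishes on $2\pi i\mathbb Z$, the function $p=sg$ is holomorphic on $U$. It is even and satisfies $p(x+2\pi i)=\pm p(x)$. Its Fourier series, that is, its Laurent series in $e^{x/2}$, converges locally uniformly on $U$ and has the form

$$
p(x)=\sum_\mu c_\mu e^{\mu x},\qquad c_{-\mu}=c_\mu,
$$

where $\mu$ runs over either $\mathbb Z$ or $\mathbb Z+\frac12$. Each partial sum $p_N=\sum_{|\mu|\le N}c_\mu e^{\mu x}$ satisfies the hypotheses of Lemma 1. So, with $g_N=p_N/s$, the function $F_{g_N}$ is entire and $F_{g_N}(0)=\varphi(g_N)$.

As $N\to\infty$, we have $g_N\to g$ locally uniformly on $U\setminus2\pi i\mathbb Z$, and $xg_N(x)\to xg(x)$ uniformly near $0$. The same holds for all derivatives.

Since $z_0\in i\mathbb R$, there is an open disc $D$ about $z_0$ such that $kz\in U\setminus2\pi i\mathbb Z$ for every weight $k$ and every $z\in D\setminus\{z_0\}$. By (1), $F_{g_N}\to F_g$ locally uniformly on $D\setminus\{z_0\}$. By the maximum principle, the entire functions $F_{g_N}$ then converge locally uniformly on all of $D$. Hence $F_g$ is regular at $z_0$. For $z_0=0$ we also obtain

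$$
F_g(0)=\lim_N F_{g_N}(0)=\lim_N\varphi(g_N)=\varphi(g).\qquad∎
$$

## 4. Proof of the theorem

Let $0<q\le\frac12$ and write $q=e^{-L/2}$. With $u=e^x$, define

$$
g_q(x)=\frac1{s(x)}\prod_{l\ge1}\frac{(1-q^{2l-1}u)(1-q^{2l-1}u^{-1})}{(1-q^{2l}u)(1-q^{2l}u^{-1})}
=e^{-x/2}\prod_{l\ge1}\frac{(1-q^{2l-1}u)(1-q^{2l-1}u^{-1})}{(1-q^{2l}u)(1-q^{2l-2}u^{-1})}.\tag{5}
$$

The first expression shows that $Q_q(x)=xg_q(x)$ is a convergent power series in $(q,x)$ near $(0,0)$. It is the characteristic series that defines $A(q)$. So for small $q$ the series $A(q)$ converges to $\varphi(g_q)$, and each $Q_q^{(\alpha)}(0)$ stays bounded as $q\to0$.

**Applying Proposition 2.** The function $g_q$ is odd and changes sign under $x\mapsto x+2\pi i$. Its poles are simple and lie in $\Omega=2\pi i\mathbb Z+L\mathbb Z$.

It also has period $L$. Indeed, $x\mapsto x-L$ sends $u$ to $q^2u$. In the second expression of (5), this multiplies $e^{-x/2}$ by $q^{-1}$, the numerator by $-(qu)^{-1}$, and the denominator by $-(q^2u)^{-1}$. These factors cancel. Proposition 2 now gives, for small $q$,

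$$
A(q)=F_{g_q}(z)\qquad\text{for all }z\in\mathbb C.\tag{6}
$$

If there are no fixed points, this says that $A=0$, and we are done.

**The inequality.** There is an absolute constant $C$ such that, for real $a,b$ with $\sin(b/2)\ne0$,

$$
|g_q(a+ib)|\le\frac{C\,e^{-\operatorname{dist}(a,\,L\mathbb Z)/2}}{|\sin(b/2)|}.\tag{7}
$$

To see this, use the period $L$ to assume $|a|\le L/2$, so that $|u^{\pm1}|\le q^{-1}$. The first infinite product in (5) then has modulus at most

$$
\prod_{l\ge1}\Big(\frac{1+q^{2l-2}}{1-q^{2l-1}}\Big)^2,
$$

which is at most its value $C$ at $q=\frac12$. Moreover

$$
|s(a+ib)|\ge|\operatorname{Im}s(a+ib)|=2\cosh(a/2)\,|\sin(b/2)|\ge e^{|a|/2}\,|\sin(b/2)|.
$$

This proves (7).

**Evaluation.** Fix $t\in\mathbb R$ and take $z=tL+i$ in (6). For each weight $k$ we have $kz=ktL+ik$, and $\sin(k/2)\ne0$ because $k$ is a positive integer. So there is a radius $\rho>0$, independent of $q$, such that on the disc $|a+ib-kz|\le\rho$ the quantity $|\sin(b/2)|$ has a positive lower bound independent of $q$.

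On that disc $\operatorname{dist}(a,L\mathbb Z)\ge L\|kt\|-\rho$. By (7) and Cauchy's estimates, for each $\beta\ge0$,

$$
g_q^{(\beta)}(kz)=O\big(e^{-L\|kt\|/2}\big)=O\big(q^{\|kt\|}\big)\qquad(q\to0^+).
$$

Every product (1) attached to $Y$ is therefore $O\big(q^{\sum_j\|k_jt\|}\big)$, and (6) yields

$$
A(q)=O\big(q^{m(t)}\big).
$$

Since $A$ is a convergent power series, $a_l=0$ for all $l<m(t)$. Taking $t=1/o$ proves the theorem. ∎

## 5. The codimension form

The other form of Dessai's result follows at once, as in [D1].

**Corollary** ([D1, Theorem 1.4]; [HS] for $o=2$). *Let $\sigma\in S^1$ have order $o\ge2$. If every component of $M^\sigma$ has codimension greater than $2or$, then $\Phi_0(M)$ has a pole of order less than $\frac{\dim M}8-r$.*

*Proof.* The component of $M^\sigma$ containing $Y$ has codimension $2\,\#\{j: o\nmid k_j\}$. So more than $or$ of the weights at $Y$ are not divisible by $o$. Each of them has $\|k_j/o\|\ge1/o$, and hence $m_o>r$. ∎
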